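\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\bfR}{\mathbf R}
\newcommand{\Fb}{\overline F}
\newcommand{\vep}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\off}{\operatorname{off}}
\newcommand{\var}{\operatorname{var}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cM}[1]{\ensuremath{(\mathrm M_{#1})}}
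\newcommand{\cT}[1]{\ensuremath{(\mathrm T_{#1})}}

\begin{document}
\title[Extreme eigenvalues of sample correlation matrices]{Necessary and sufficient conditions for almost sure convergence and Tracy--Widom fluctuations of the extreme eigenvalues of sample correlation matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the sample correlation matrix of a $p\times n$ array of iid copies of an arbitrary non-constant random variable $X$ when $p/n\to\gamma$. For $\gamma\in(0,1)$ we prove that either extreme eigenvalue converges almost surely to its Mar\v cenko--Pastur edge if and only if $\E[\min(|X_1|,|X_2|)^6]<\infty$ and $\E[X]=0$, where $X_1,X_2$ are independent copies of $X$. For every $\gamma>0$ and every distribution we compute the almost sure upper limit of the largest eigenvalue, which yields a necessary and sufficient condition for $\gamma\ge1$ as well. This answers a question of Heiny and Mikosch.

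For $\gamma\in(0,1)$ we also prove that either extreme eigenvalue has the classical Tracy--Widom limit if and only if $x^3\,\P(|X|>x)\to0$ and $\E[X]=0$. The proof treats the rows with a large entry as an initial condition and adds the other rows one at a time along a characteristic of the Mar\v cenko--Pastur equation.
\end{abstract}
\keywords{Sample correlation matrix, extreme eigenvalues, almost sure convergence, Tracy--Widom law, infinite fourth moment, self-normalization}
\subjclass{Primary 60B20; Secondary 60F05, 60F15, 62H25}
\maketitle

\section{Introduction and notation}

Principal component analysis is often applied to standardized variables, and the relevant eigenvalues are then those of a sample correlation matrix. If the number of variables is comparable to the sample size, an eigenvalue can be read as a signal only when one knows where pure noise places the extreme eigenvalues and how they fluctuate. We determine for which noise distributions the classical answers to these two questions are valid.

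Let $(X_{it})_{i,t\ge1}$ be one infinite array of iid copies of a real, non-constant random variable $X$, with tail $\Fb(x)=\P(|X|>x)$. The data matrix $\X$ is its upper left $p\times n$ corner, where $p=p_n$ satisfies
\begin{equation}\label{G}
p_n/n\to\gamma\in(0,\infty).\tag{$G_\gamma$}
\end{equation}
The \emph{sample correlation matrix} is $\bfR=\Y\Y'$, where
\[
Y_{it}=\frac{X_{it}}{\sqrt{D_i}},\qquad D_i=\sum_{t=1}^nX_{it}^2,\qquad i\le p,\ t\le n.
\]
On the exponentially unlikely event $D_i=0$ we put $Y_{it}=n^{-1/2}$, so that all rows of $\Y$ are unit vectors. The eigenvalues of $\bfR$ are $\mu_{(1)}\ge\dots\ge\mu_{(p)}$.

If $X$ is centered with finite variance, the empirical spectral distribution of $\bfR$ converges a.s.\ to the Mar\v cenko--Pastur law \cite{Jiang}. In that case, a.s.,
\begin{equation}\label{eq:MP}
\liminf_{n\to\infty}\mu_{(1)}\ge(1+\sqrt\gamma)^2\qquad\text{and, if $\gamma\le1$,}\qquad\limsup_{n\to\infty}\mu_{(p)}\le(1-\sqrt\gamma)^2.
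\end{equation}

\subsection{The case $\E[X^4]<\infty$}
Let $X$ be centered with unit variance. For the sample covariance matrix $n^{-1}\X\X'$ the optimal conditions at the upper edge are known. Its largest eigenvalue converges a.s.\ to $(1+\sqrt\gamma)^2$ if and only if $\E[X^4]<\infty$ \cite{YBK,BSY}. It has a Tracy--Widom limit if and only if $x^4\Fb(x)\to0$, as Ding and Yang \cite{DY} proved after the work of Lee and Yin \cite{LY} on Wigner matrices.

A finite fourth moment makes $D_i/n$ converge to $1$ uniformly in $i\le p$. Jiang \cite{Jiang} and Xiao and Zhou \cite{XZ} used this to deduce from \cite{YBK,BY} that, for $\gamma\le1$,
\begin{equation}\label{eq:BY}
\mu_{(1)}\to(1+\sqrt\gamma)^2\quad\text{and}\quad\mu_{(p)}\to(1-\sqrt\gamma)^2\qquad\text{a.s.}
\end{equation}
Fluctuations were obtained for subexponential tails by Bao, Pan and Zhou \cite{BPZ} (for symmetric $X$) and by Pillai and Yin \cite{PY}. For $\gamma<1$ they are given by
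\begin{align}
\frac{n\mu_{(1)}-(\sqrt n+\sqrt p)^2}{(\sqrt n+\sqrt p)(p^{-1/2}+n^{-1/2})^{1/3}}&\xrightarrow{d}\mathrm{TW}_1,\label{eq:TW1}\\
\frac{(\sqrt n-\sqrt p)^2-n\mu_{(p)}}{(\sqrt n-\sqrt p)(p^{-1/2}-n^{-1/2})^{1/3}}&\xrightarrow{d}\mathrm{TW}_1,\label{eq:TWp}
\end{align}
where $\mathrm{TW}_1$ is the Tracy--Widom law of order one. We will use these two limits for standard normal $X$ only.

\subsection{The case $\E[X^4]=\infty$}
Heiny and Mikosch \cite[Theorem 3.3]{HM} proved \eqref{eq:BY} for symmetric $X$ under a condition $(C_q)$ on the mixed moments of the $Y_{it}$. They left open a necessary and sufficient condition, and conjectured that for symmetric $X$ it is $n\E[Y_{11}^4]\to0$ \cite[Section 3.2]{HM}.

The closest work to ours is that of Lin, Pan, Zhao and Zhou \cite{LPZZ}, on a phase transition for the smallest eigenvalue, and that of Li, Lin, Liu, Xie and Zhao \cite{LLLXZ}, on both edges. The following is shown in \cite{LLLXZ} for centered $X$ with finite variance. Put
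\[
k_\gamma=\lfloor\sqrt\gamma\rfloor+2 .
\]
If $x^{2+2/k_\gamma}\Fb(x)\to0$, then $\mu_{(1)}\to(1+\sqrt\gamma)^2$ in probability. If $x^{2+2/k}\Fb(x)\to\infty$ and $x^{2+2/(k+1)}\Fb(x)\to0$ for some $k\ge k_\gamma$, the limit in probability is $k+\gamma k/(k-1)$. For $\gamma<1$, $\mu_{(p)}$ tends in probability to $(1-\sqrt\gamma)^2$ if $x^3\Fb(x)\to0$, and to $0$ if $x^3\Fb(x)\to\infty$. Critical tails produce Poisson outliers. For $\gamma>1$ the smallest non-zero eigenvalue converges a.s.\ to the lower edge.

These results refute the conjecture of \cite{HM} and identify the source of the outliers: \emph{collisions} of large entries in a common column. For the two limits in \eqref{eq:BY} they give convergence in probability, and they do not describe fluctuations at the edges. Recent local laws and edge universality theorems for vectors with dependent coordinates \cite{MM,CL} require a concentration of quadratic forms which the rows of $\Y$ lack when $X$ has a power tail. The condition $x^3\Fb(x)\to0$ also appears as the threshold in the central limit theorem for linear spectral statistics of $\bfR$ \cite{LPXZ}.

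\subsection{About this paper}
Section~\ref{sec:ass} introduces our conditions and Section~\ref{sec:main} states the results. Theorem~\ref{thm:as} characterizes \eqref{eq:BY} among all distributions and gives the almost sure upper limit of $\mu_{(1)}$ when \eqref{eq:BY} fails. The criterion is strictly stronger than the one for convergence in probability. Theorem~\ref{thm:tw} characterizes \eqref{eq:TW1} and \eqref{eq:TWp} for $\gamma<1$. Neither theorem presupposes symmetry, regular variation or a finite variance.

Section~\ref{sec:tech} reduces the first-order problem to the rows that contain a large entry. The theorems are proved in Sections~\ref{sec:pfas} and~\ref{sec:pftw}. Estimates for a single self-normalized row are collected in the Appendix.

\section{Assumptions}\label{sec:ass}

\subsection{A moment condition and a tail condition}
Let $X_1,X_2,\dots$ be iid copies of $X$. For an integer $k\ge1$ consider
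\begin{align*}
\cM{k}&\qquad \E\big[\min(|X_1|,\dots,|X_k|)^{2k+2}\big]<\infty,\\
\cT{k}&\qquad x^{2+2/k}\,\Fb(x)\to0,\quad x\to\infty .
\end{align*}
Thus \cM1 and \cT1 are the two optimal conditions for sample covariance matrices. Condition \cM{k} says that $\int_0^\infty(x^{2+2/k}\Fb(x))^k\,dx/x<\infty$. As $\Fb$ is monotone, it is equivalent to
\begin{equation}\label{eq:dyadic}
\sum_{j\ge1}2^{j(k+1)}\,\Fb(c\,2^{j/2})^k<\infty
\end{equation}
for one, and then every, $c>0$. The integral form also gives
\[
\E[|X|^{2+2/k}]<\infty\ \Longrightarrow\ \cM{k}\ \Longrightarrow\ \cT{k}\ \Longrightarrow\ \cM{k+1},
\]
and each of these conditions implies $\E[X^2]<\infty$. We define the \emph{collision number} of $X$ by
\[
\nu=\inf\{k\ge1:\ \cM{k+1}\text{ holds}\}\in\{1,2,\dots,\infty\}.
\]

\begin{example}\label{ex}
If $\Fb(x)\asymp x^{-\alpha}$, then $\nu=\max(1,\lfloor2/(\alpha-2)\rfloor)$ for $\alpha>2$ and $\nu=\infty$ for $\alpha\le2$. If $\Fb(x)\asymp x^{-3}(\log x)^{-s}$, then \cT2 holds exactly for $s>0$, \cM2 holds exactly for $s>1/2$, and $\E[|X|^3]<\infty$ exactly for $s>1$.
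\end{example}

\subsection{Comparison with condition $(C_q)$}
Condition $(C_q)$ of \cite{HM} includes the inequalities $\E[Y_{11}^{2\ell}]\le(q_n/n)\E[Y_{11}^{2\ell-2}]$ for $2\le\ell\le k_n$, where $q_n/n\to0$ and $k_n/\log n\to\infty$. They give $\P(Y_{11}^2\ge3/4)\le(4/3)^{k_n}(q_n/n)^{k_n-1}$, which decays faster than any power of $n$. By Lemma~\ref{lem:pi} below, all moments of $X$ are then finite. So $(C_q)$ is much more restrictive than \cM2.

\section{Main results}\label{sec:main}

As in \cite{LLLXZ}, outliers are located by the map known from spiked covariance models:
\[
\theta(x)=\begin{cases}(1+\sqrt\gamma)^2,&x\le1+\sqrt\gamma,\\ x+\gamma x/(x-1),&x>1+\sqrt\gamma.\end{cases}
\]
It is continuous, and strictly increasing on $[1+\sqrt\gamma,\infty)$.

\begin{theorem}[Almost sure behavior of the extreme eigenvalues]\label{thm:as}
Assume \eqref{G}.
\begin{enumerate}
\item If $\nu<\infty$ and $\E[X]=0$, then $\limsup_n\mu_{(1)}=\theta(\nu)$ a.s. In all other cases $\limsup_n\mu_{(1)}=\infty$ a.s.
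\item We have $\mu_{(1)}\to(1+\sqrt\gamma)^2$ a.s.\ if and only if \cM{k_\gamma} holds and $\E[X]=0$.
\item Let $\gamma<1$. Then $\mu_{(p)}\to(1-\sqrt\gamma)^2$ a.s.\ if and only if \cM2 holds and $\E[X]=0$. If \cM2 fails, then $\liminf_n\mu_{(p)}=0$ a.s.
\end{enumerate}
In particular, for $\gamma\in(0,1]$ the limits \eqref{eq:BY} hold if and only if $X$ is centered and
\[
\E[\min(|X_1|,|X_2|)^6]<\infty\quad(\gamma<1),\qquad \E[\min(|X_1|,|X_2|,|X_3|)^8]<\infty\quad(\gamma=1).
\]
\end{theorem}

Our second result shows that, for $\gamma<1$, an extreme eigenvalue which converges in probability to its edge automatically has Tracy--Widom fluctuations. The centering and scaling are those of the Gaussian case.

\begin{theorem}[Tracy--Widom limits]\label{thm:tw}
Assume \eqref{G} with $\gamma\in(0,1)$. The following are equivalent.
\begin{enumerate}
\item $x^3\,\P(|X|>x)\to0$ as $x\to\infty$, and $\E[X]=0$.
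\item $\mu_{(1)}\to(1+\sqrt\gamma)^2$ in probability.
\item $\mu_{(p)}\to(1-\sqrt\gamma)^2$ in probability.
\item $\mu_{(1)}$ satisfies \eqref{eq:TW1}.
\item $\mu_{(p)}$ satisfies \eqref{eq:TWp}.
\end{enumerate}
\end{theorem}

\begin{remark}
That (1) implies (2) and (3) is known \cite{LLLXZ}; see also \cite{LPZZ}. The main content of Theorem~\ref{thm:tw} is that (1) implies (4) and (5). We do not determine the optimal condition for \eqref{eq:TW1} when $\gamma\ge1$.
\end{remark}

\begin{remark}
Let $\gamma<1$ and let $X$ be centered with $\Fb(x)\asymp x^{-3}(\log x)^{-s}$, $0<s\le1/2$. By Example~\ref{ex}, both Tracy--Widom limits hold, and yet
\[
\limsup_{n\to\infty}\mu_{(1)}=2(1+\gamma),\qquad\liminf_{n\to\infty}\mu_{(p)}=0\qquad\text{a.s.}
\]
The last display also holds for the $t_3$-distribution, which is among those simulated in \cite{HM}.
\end{remark}

\section{Technical results}\label{sec:tech}

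Constants $c,C>0$ do not depend on $n$. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ if also $b\lesssim a$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(n^{-L})$ for every $L$. We write $\xi\prec b$ if $|\xi|\le n^cb$ w.o.p.\ for every $c>0$, and ``$\xi=o(1)$ w.o.p.'' if $|\xi|\le c$ w.o.p.\ for every $c>0$. Such bounds are uniform in all indices and in the data on which we condition.

The Euclidean norm is $|\cdot|$. The operator, Frobenius and entrywise maximum norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_{\max}$. A prime denotes transposition without conjugation, and $\av N=n^{-1}\tr N$ for an $n\times n$ matrix $N$. For a real matrix $B$, $s_{\max}(B)^2$ and $s_{\min}(B)^2$ are the extreme eigenvalues of $BB'$.

\subsection{Collisions}
In this subsection $X$ is arbitrary. Fix $\vep\in(0,1/2)$ and put $\pi_n=\P(Y_{11}^2\ge1-\vep)$.

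\begin{lemma}\label{lem:pi}
If $\E[X^2]<\infty$, then $\pi_n\ge\Fb(C\sqrt n)/2$ for some $C$. If $\E[X^2]=\infty$, then $\limsup_nn^{1+c}\pi_n=\infty$ for every $c>0$.
\end{lemma}

\begin{proof}
Let $h(x)=\E[\min(X^2/x^2,1)]$, which is positive and tends to $0$. If $|X_{11}|>x$ and $\sum_{t=2}^n\min(X_{1t}^2/x^2,1)\le\vep$, then $Y_{11}^2\ge1-\vep$. By Markov's inequality,
\[
\pi_n\ge\Fb(x)/2\qquad\text{whenever }nh(x)\le\vep/2.
\]
The first claim follows from $h(x)\le\E[X^2]/x^2$.

For the second claim take $n=\lfloor\vep/(2h(x))\rfloor$. It suffices to show that $\Fb/h^{1+c}$ is unbounded at infinity. Suppose it is bounded. The function $v(x)=x^2h(x)=\int_0^x2u\Fb(u)\,du$ then satisfies
\[
\frac{d}{dx}\log v(x)=\frac{2\Fb(x)}{xh(x)}\lesssim\frac{h(x)^c}{x}
\]
for almost all large $x$. Since $h\to0$, this gives $v(x)=O(x)$, that is, $h(x)=O(1/x)$. The right-hand side is therefore integrable at infinity. Hence $v$ is bounded, contradicting $\E[X^2]=\infty$.
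\end{proof}

For $k\ge2$ let $\mathcal C_n(k,\vep)$ be the event that some column of $\Y$ has $k$ entries with $Y_{it}^2\ge1-\vep$. That column has squared length at least $k(1-\vep)$, and any two of the $k$ rows satisfy $|R_{ij}|\ge1-2\vep$. Hence
\begin{equation}\label{eq:coll}
\mu_{(1)}\ge k(1-\vep)\quad\text{and}\quad\mu_{(p)}\le2\vep\qquad\text{on }\mathcal C_n(k,\vep).
\end{equation}

\begin{lemma}\label{lem:coll}
If \cT{k} fails, then $\limsup_n\P(\mathcal C_n(k,\vep))>0$. If \cM{k} fails, then a.s.\ $\mathcal C_n(k,\vep)$ occurs for infinitely many $n$.
\end{lemma}

\begin{proof}
Consider a fixed set of at least $cn$ rows of $\Y$, and let $N_t$ count those with $Y_{it}^2\ge1-\vep$. Each row has at most one such entry. So $N_1,\dots,N_n$ are components of a multinomial vector, with cell probabilities $\pi_n\le1/n$, and $\P(N_t=k)\gtrsim(n\pi_n)^k$. Mallows' inequality \cite{Mal} for multinomial vectors gives the first step in
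\begin{equation}\label{eq:mallows}
\P(N_t<k\text{ for all }t)\le\prod_{t=1}^n\P(N_t<k)\le\exp(-c\,n^{k+1}\pi_n^k).
\end{equation}
If \cT{k} fails, then $\limsup_nn^{k+1}\pi_n^k>0$ by Lemma~\ref{lem:pi}. This proves the first claim.

If \cM{k} fails, there are integers $n_j$ with $n_{j+1}\ge2n_j$ and $\sum_j\min(1,n_j^{k+1}\pi_{n_j}^k)=\infty$. For finite variance take $n_j=2^j$ and use \eqref{eq:dyadic}; for infinite variance use the second part of Lemma~\ref{lem:pi}. At sample size $n_j$, look for a collision only among the rows $p_{n_{j-1}}<i\le p_{n_j}$. For large $j$ these sets of rows are disjoint and have at least $\gamma n_j/3$ elements. The resulting events are independent, and their probabilities have infinite sum by \eqref{eq:mallows}. The second Borel--Cantelli lemma applies.
\end{proof}

\subsection{Comparison with Gaussian matrices}
Let $\Gamma$ be a $d\times d_1$ matrix of iid $N(0,1/n)$ entries. By \cite[Theorem II.13]{DS}, w.o.p.,
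\begin{equation}\label{eq:DS}
s_{\max}(\Gamma)\le\frac{\sqrt{d_1}+\sqrt d}{\sqrt n}+o(1),\qquad s_{\min}(\Gamma)\ge\frac{\sqrt{d_1}-\sqrt d}{\sqrt n}-o(1).
\end{equation}
We also use the spectrum universality theorem of Brailovskaya and van Handel \cite[Section~2]{BvH}. Let $Z=Z_0+\sum_iZ_i$ be a sum of self-adjoint $N\times N$ matrices, with $Z_0$ deterministic and the $Z_i$ independent, centered and bounded in norm by $b$. Put $v^2=\|\E(Z-Z_0)^2\|$ and $v_*^2=\sup_{|u|=|w|=1}\E|u^*(Z-Z_0)w|^2$. Let $\widetilde Z$ be an independent Gaussian matrix whose entries have the same means and covariances as those of $Z$. Then, with probability at least $1-Ne^{-t}$, the Hausdorff distance between the spectra of $Z$ and $\widetilde Z$ is at most
\begin{equation}\label{eq:BvH}
C\big(v_*t^{1/2}+b^{1/3}v^{2/3}t^{2/3}+bt\big),
\end{equation}
where $C$ is universal.

\begin{lemma}\label{lem:gauss}
Fix $a\ge0$ and $\delta,\vep>0$. Let $B$ be a deterministic real $d\times n$ matrix, $d\lesssim n$. Let $S$ have independent centered entries with $|S_{it}|\lesssim n^{-\delta}$ and $\E[S_{it}^2]\lesssim1/n$, and let $\Gamma$ have independent centered Gaussian entries with the same variances. If one of the inequalities
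\[
s_{\max}\le a,\qquad s_{\max}\ge a,\qquad s_{\min}\ge a
\]
holds w.o.p.\ for $B+\Gamma$, then it holds w.o.p.\ for $B+S$ up to an error $\vep$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:BvH} to $\left(\begin{smallmatrix}0&B+S\\(B+S)'&0\end{smallmatrix}\right)$, with $v\lesssim1$, $v_*\lesssim n^{-1/2}$, $b\lesssim n^{-\delta}$ and $t=(\log n)^2$. The Hausdorff distance is $o(1)$ w.o.p., which proves the claims on $s_{\max}$.

For $s_{\min}$ we must take into account that the block matrix may have a kernel. We may assume $\vep<a/3$. Take $\Gamma$ independent of $S$ and put $B_u=B+\Gamma\sin u+S\cos u$ for $u\in[0,\pi/2]$. Apply \eqref{eq:BvH} conditionally on $\Gamma$. The Gaussian counterpart of $B_u$ has the unconditional law of $B+\Gamma$. Hence, w.o.p., $s_{\min}(B_u)\notin(\vep,a-\vep)$ for all $u$ in a grid of mesh of order $n^{-2}$ containing both endpoints. W.o.p.\ the map $u\mapsto s_{\min}(B_u)$ is $Cn$-Lipschitz and is at least $a$ at $\pi/2$. It cannot cross the gap, so $s_{\min}(B_0)\ge a-\vep$.
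\end{proof}

\subsection{Heavy and light rows}\label{sec:heavy}
In this subsection $\E[X]=0$, $\E[X^2]=1$, and \cT{k} holds for some $k\ge2$. Put
\[
\delta=\frac1{50k},\qquad\tau=n^{1/2-\delta},\qquad\kappa=n^{-1/k+3\delta}.
\]
Then $n\tau^{-2-2/k}\le\kappa\le n^{-\delta}$, so $n\Fb(\tau)=o(\kappa)$. Call $X_{it}$ \emph{large} if $|X_{it}|>\tau$. A row is \emph{heavy} if it contains a large entry, and \emph{light} otherwise. Given the positions and values of the large entries, the other entries of $n^{-1/2}\X$ are iid. By integration of the tail, their generic element $x$ satisfies
\begin{equation}\label{eq:small}
|x|\le n^{-\delta},\qquad|\E[x]|\lesssim\kappa/n,\qquad n\E[x^2]=1+O(\kappa).
\end{equation}
Bernstein's inequality shows that, w.o.p., $\X$ has at most $n\kappa$ large entries, $D_i\ge n/2$ for all rows, and $D_i/n=1+o(1)$ for all light rows.

Let $V$ be the $r\times n$ matrix of the heavy rows of $\Y$, and let $K=VV'$. An empty matrix has norm $0$. When $\min_iD_i\ge n/2$, all rows in a collision are heavy. Thus, for fixed $j\ge2$ and $\vep\in(0,1/2)$, w.o.p.,
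\begin{equation}\label{eq:collK}
\mathcal C_n(j,\vep)\quad\Longrightarrow\quad\|K\|\ge j(1-\vep).
\end{equation}

\begin{proposition}\label{prop:red}
Fix $\lambda\ge1$ and $\vep\in(0,1)$. The following implications hold w.o.p.
\begin{enumerate}
\item If $\|K\|\le\lambda$, then $\mu_{(1)}\le\theta(\lambda)+\vep$.
\item If $\|K\|\ge\lambda>1+\sqrt\gamma$, then $\mu_{(1)}\ge\theta(\lambda)-\vep$.
\item If $\gamma<1$ and $\|K-I\|\le\vep$, then $\mu_{(p)}\ge(1-\sqrt\gamma)^2-2\vep$.
\end{enumerate}
\end{proposition}

\begin{proof}
Condition on the set of heavy rows and on their values, with $r\le n\kappa$. Let $S$ consist of the light rows of $\X$, with entries centered and scaled to variance $1/n$. By Lemma~\ref{lem:gauss} and \eqref{eq:DS}, $\|S\|\lesssim1$ w.o.p. By \eqref{eq:small} and $D_i/n=1+o(1)$, the light part of $\Y$ differs from $S$ by $o(1)$ in norm w.o.p. Another application of Lemma~\ref{lem:gauss} shows that it suffices to prove the claims, with slightly smaller errors, for $\binom V\Gamma$ in place of $\Y$. Here $\Gamma$ is $(p-r)\times n$ with iid $N(0,1/n)$ entries.

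Fix $z>(1+\sqrt\gamma)^2$ and let $N=(z-\Gamma'\Gamma)^{-1}$. By \eqref{eq:DS}, w.o.p.\ $N$ is positive definite with bounded norm. The Mar\v cenko--Pastur theorem \cite[Chapter 3]{BS} and the bounded differences inequality for the empirical spectral distribution give $\av N=g+o(1)$ w.o.p., where
\[
z=\frac1g+\frac\gamma{1-g}=\theta(1/g),\qquad\frac1g>1+\sqrt\gamma.
\]
The law of $N$ is orthogonally invariant. Given its (bounded) eigenvalues, concentration on the sphere shows that for a fixed unit vector $u$ the form $u'Nu$ deviates from $\av N$ by more than a given constant with probability at most $2e^{-cn}$. The unit sphere of the row space of $V$ has a $1/4$-net with at most $9^r=e^{o(n)}$ points. Hence
\[
\|VNV'\|=(g+o(1))\|K\|\qquad\text{w.o.p.}
\]
The matrix $z-\Gamma'\Gamma-V'V$ is positive definite if and only if $\|VNV'\|<1$. Taking $z$ slightly above $\theta(\lambda)$, so that $g\lambda<1$, proves (1). Taking $z$ slightly below $\theta(\lambda)$, so that $g\lambda>1$, proves (2).

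For (3), write $V=K^{1/2}O$ with $OO'=I$. By rotation invariance of $\Gamma$, the law of the singular values of $\binom V\Gamma$ does not depend on $O$. We may thus take $O=(\Gamma_0\Gamma_0')^{-1/2}\Gamma_0$, with an independent $r\times n$ matrix $\Gamma_0$ of iid $N(0,1/n)$ entries. By \eqref{eq:DS}, w.o.p.\ $\|O-\Gamma_0\|=o(1)$ and therefore $s_{\min}\binom V\Gamma\ge\sqrt{1-\vep}\,(1-\sqrt\gamma)-o(1)$.
\end{proof}

The next proof uses the bipartite graph of large entries, which also underlies \cite{LLLXZ}.

\begin{proposition}\label{prop:K}
For every $c>0$ we have $\P(\|K-I\|>k-2+c)\to0$. If \cM{k} holds, then $\limsup_n\|K-I\|\le k-2$ a.s.
\end{proposition}

\begin{proof}
For $x>0$ join row $i$ to column $t$ if $|X_{it}|>x$. The probability that this graph contains a tree with $j$ edges is at most
\begin{equation}\label{eq:tree}
C_j\,n^{j+1}\,\Fb(x)^j.
\end{equation}
Take $x=\tau$ and $j=L:=4k$. Outside an event of probability $O(n\kappa^L)=O(n^{-2})$, all components of the graph of large entries have at most $L$ vertices. Condition on the large entries, assuming this property and that there are at most $n\kappa$ of them.

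Write $V=B+\Delta S$. Here $B$ retains the entries of $V$ at the large positions, $\Delta=\operatorname{diag}(\sqrt{n/D_i})$, and $S$ consists of the heavy rows of $n^{-1/2}\X$ with zeros at the large positions. We have $\|B\|\le L$, and $\|\Delta\|\le2$ w.o.p. Filling the large positions of $S$ with independent copies of the variable in \eqref{eq:small} and centering changes $S$ by $O(Ln^{-\delta}+\kappa)$ in norm. The matrix $B$ is supported on a set $J$ of at most $n\kappa$ columns. If $S_J$ denotes the restriction of $S$ to these columns, Lemma~\ref{lem:gauss} and \eqref{eq:DS} give, w.o.p.,
\[
\|SS'-I\|=o(1),\qquad\|S_J\|=o(1),\qquad\text{hence}\qquad\|K-BB'-\Delta^2\|=o(1).
\]
Let $\off(N)$ be $N$ with its diagonal set to zero, so that $\|\off(N)\|\le2\|N\|$. Since $K$ has unit diagonal, $\|K-I-\off(BB')\|=o(1)$ w.o.p.

Fix $\vep>0$ and let $B_\vep$ retain the entries of $B$ with $|X_{it}|>\vep\sqrt n$. Then $\|B-B_\vep\|\le2L\vep$. Suppose the graph at level $x=\vep\sqrt n$ has no tree with $k$ edges. Each of its components then contains at most $k-1$ rows. So every row of the symmetric matrix $\off(B_\vep B_\vep')$ has at most $k-2$ non-zero entries, all of modulus at most $1$. It follows that
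\[
\|K-I\|\le k-2+8L^2\vep+o(1).
\]
By \eqref{eq:tree} and \cT{k}, the probability of such a tree tends to $0$. This proves the first claim.

For $2^{j-1}<n\le2^j$, the graphs at level $\vep\sqrt n$ are all contained in the graph at level $\vep2^{(j-1)/2}$ of the $C2^j\times2^j$ corner of the array. The latter contains a tree with $k$ edges with probability $O(2^{j(k+1)}\Fb(\vep2^{(j-1)/2})^k)$. Under \cM{k} this is summable in $j$, by \eqref{eq:dyadic}. All other exceptional probabilities above are summable in $n$. The Borel--Cantelli lemma and $\vep\downarrow0$ give the second claim.
\end{proof}

\section{Proof of Theorem~\ref{thm:as}}\label{sec:pfas}

We first dispose of a non-zero mean.

\begin{lemma}\label{lem:mean}
Let $\E[X^2]<\infty$ and $\E[X]\ne0$. Then $\mu_{(1)}\to\infty$ a.s. If $\gamma<1$, then $\mu_{(p)}$ does not converge in probability to $(1-\sqrt\gamma)^2$.
\end{lemma}

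\begin{proof}
Testing $\Y$ on a constant vector gives $\mu_{(1)}\ge\sum_{i\le p}(\sum_{t\le n}X_{it})^2/(nD_i)$, where terms with $D_i=0$ are omitted. For each fixed $i$ the summand tends a.s.\ to $(\E[X])^2/\E[X^2]>0$. This proves the first claim.

Choose $v$ with $\var(X)<v<\E[X^2]$, and let $q$ be the number of rows with $D_i\ge vn$. Then $q/p\to1$ in probability. Restricting to these rows and using interlacing, we see that $\mu_{(p)}$ is at most the $q$th largest eigenvalue of $\X\X'/(vn)$. The Mar\v cenko--Pastur theorem is not affected by the mean, which is a rank one perturbation of $\X$. So this eigenvalue is at most $(1-\sqrt\gamma)^2\var(X)/v+o_{\P}(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:as}]
(1) If $\nu=\infty$, then \cM{k} fails for all $k$, and $\limsup_n\mu_{(1)}=\infty$ a.s.\ by Lemma~\ref{lem:coll} and \eqref{eq:coll}. If $\nu<\infty$, the variance is finite, and Lemma~\ref{lem:mean} covers the case $\E[X]\neq0$.

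Let $\nu<\infty$ and $\E[X]=0$. By scale invariance we may assume $\E[X^2]=1$. Proposition~\ref{prop:K} with $k=\nu+1$ gives $\limsup_n\|K\|\le\nu$ a.s. Hence $\limsup_n\mu_{(1)}\le\theta(\nu)$ a.s.\ by Proposition~\ref{prop:red}(1). If $\nu\le1+\sqrt\gamma$, the reverse inequality is contained in \eqref{eq:MP}. Otherwise $\nu\ge2$ and \cM{\nu} fails. Lemma~\ref{lem:coll} and \eqref{eq:collK} then show that a.s.\ $\|K\|\ge\nu(1-\vep)$ infinitely often. Apply Proposition~\ref{prop:red}(2) and let $\vep\downarrow0$.

(2) We have $\theta(\nu)=(1+\sqrt\gamma)^2$ if and only if $\nu\le k_\gamma-1$, which is \cM{k_\gamma}. Now use part (1) and \eqref{eq:MP}.

(3) If \cM2 fails, then $\liminf_n\mu_{(p)}=0$ a.s.\ by Lemma~\ref{lem:coll} and \eqref{eq:coll}. Assume \cM2. Lemma~\ref{lem:mean} shows that $\E[X]=0$ is necessary. If $\E[X]=0$, then $\|K-I\|\to0$ a.s.\ by Proposition~\ref{prop:K}, and the claim follows from Proposition~\ref{prop:red}(3) and \eqref{eq:MP}.

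The final assertion follows from (2) and (3), together with \eqref{eq:MP} for $\mu_{(p)}$ when $\gamma=1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:tw}}\label{sec:pftw}

\subsection{Necessity}
Clearly (4) implies (2), and (5) implies (3). If (3) holds, then \cT2 holds by Lemma~\ref{lem:coll} and \eqref{eq:coll}, and $\E[X]=0$ by Lemma~\ref{lem:mean}. This is (1).

Assume (2). Since $(1+\sqrt\gamma)^2<4$, the same two lemmas give \cT5 and $\E[X]=0$. So Section~\ref{sec:heavy} applies with $k=5$. If \cT2 failed, Lemma~\ref{lem:coll} and \eqref{eq:collK} would give $\|K\|\ge2(1-\vep)>1+\sqrt\gamma$, for small $\vep$, with probability not tending to $0$. By Proposition~\ref{prop:red}(2) this contradicts (2). Hence (1) holds.

\subsection{The heavy rows as an initial condition}
From now on we assume (1) and $\E[X^2]=1$, and we prove (4) and (5). Upper signs refer to $\mu_{(1)}$ and lower signs to $\mu_{(p)}$. We use Section~\ref{sec:heavy} with $k=2$, and fix
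\[
\delta=10^{-2},\quad\vep=10^{-4},\quad\kappa=n^{-1/2+3\delta},\quad\beta=n^{-1/2-\delta},\quad\rho=n^{-1/3+\vep},\quad\sigma=n^{-1/3+9\vep}.
\]
Put $\gamma_n=p/n$ and $E_\pm=(1\pm\sqrt{\gamma_n})^2$. Rows are written as column vectors in $\mathbb R^n$. A \emph{light vector} is a random vector distributed as a row of $\Y$ conditioned to be light, where the entry law is either that of $X$ or the standard normal law.

Let $c_0\in(0,\sqrt\gamma/2)$ be a small constant, chosen in Section~\ref{sec:swap}; the implicit constants do not depend on it. An $r\times n$ matrix $V$ with unit rows, $r\ge0$, is \emph{admissible} if $K=VV'$ and $A=V'V$ satisfy
\begin{equation}\label{eq:adm}
r\le n\kappa,\qquad\|K-I\|\le c_0,\qquad\|K-I\|_F^2\le n^{1/3},\qquad\sum_tA_{tt}^2\le n^{1/2+\delta}.
\end{equation}
Deleting rows preserves admissibility.

\begin{lemma}\label{lem:adm}
The heavy rows of $\Y$ form an admissible matrix with probability tending to $1$.
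\end{lemma}

\begin{proof}
The first two conditions follow from Section~\ref{sec:heavy} and Proposition~\ref{prop:K}. Let $y$ be a row of $\Y$ and $\Sigma=\E[yy'\1_{\{\text{the row is heavy}\}}]$. By exchangeability the diagonal entries of $\Sigma$ are $O(\kappa/n)$. Its other entries are $O(\kappa^2/n^2)$, by Lemma~\ref{lem:mom} applied to a row and to a light vector. With \eqref{eq:four} we get
\[
\E\|K-I\|_F^2\le p^2\|\Sigma\|_F^2\lesssim n\kappa^2=n^{6\delta},\qquad
\E\sum_tA_{tt}^2\lesssim n^2\E[Y_{11}^4]+n\kappa^2\lesssim n^{1/2}.
\]
Markov's inequality completes the proof.
\end{proof}

Fix an admissible $V$ and $\ell\in\{p-r-1,p-r\}$. Define
\[
z_0=1\pm\sqrt{\gamma_n}+(\ii\pm1)\rho,\qquad M=(A-z_0)^{-1},\qquad m=\av M.
\]
The spectrum of $A$ lies in $\{0\}\cup[1-c_0,1+c_0]$, at distance of order one from $z_0$. Moreover $\Im M=\rho MM^*$ and $M+1/z_0=A^{1/2}MA^{1/2}/z_0$. So, for real unit vectors $u$,
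\begin{equation}\label{eq:M}
\|M\|\lesssim1,\qquad u'(\Im M)u\asymp\rho,\qquad|u'Mu+1/z_0|\lesssim u'Au.
\end{equation}
In particular $|1+m|\asymp1$. We move the spectral parameter along the line
\[
z_j=z_0+jh,\qquad h=\frac1{n(1+m)},\qquad0\le j\le\ell.
\]
Let us locate its endpoint. Since $\tr(K-I)=0$, a Taylor expansion in the eigenvalues of $K$ and \eqref{eq:adm} give
\[
m=-\frac1{z_0}+\frac{r/n}{z_0(1-z_0)}+O(n^{-2/3}).
\]
With $\psi(z)=z+\gamma_nz/(z-1)$ it follows that
\[
z_\ell=\psi(z_0)+\frac rn\,\frac{z_0}{z_0-1}\Big(\frac{\gamma_n}{(z_0-1)^2}-1\Big)+O(n^{-2/3}).
\]
The middle term is $O(\kappa\rho)=O(n^{-2/3})$. At $1\pm\sqrt{\gamma_n}$ the function $\psi$ has value $E_\pm$, first derivative $0$ and second derivative $\pm2/\sqrt{\gamma_n}$. Therefore
\begin{equation}\label{eq:end}
z_\ell=E_\pm+2\ii\rho^2/\sqrt{\gamma_n}+O(n^{-2/3}).
\end{equation}
Thus, to the required precision, the heavy rows do not shift the edge. Put
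\[
\eta_j=\Im z_j,\qquad\Lambda_j=\frac1{n\eta_j},\qquad\omega_j=\frac{\Im m}{|1+m|^2}\,\Lambda_j\asymp\rho\Lambda_j.
\]
Then $\eta_{j+1}=(1-\omega_j)\eta_j$, and $\eta_j$ decreases linearly from $\rho$ to $\eta_\ell\asymp\rho^2$. Consequently
\begin{equation}\label{eq:scales}
\frac1{n\rho}\le\Lambda_j\lesssim\rho n^{-3\vep},\qquad\frac1n\lesssim\omega_j\lesssim\rho^2n^{-3\vep},\qquad\sum_{j<\ell}\omega_j\lesssim\log n.
\end{equation}

\subsection{A local law}
The next proof is a discrete form of the method of characteristics \cite{HL,SW}. Rank one updates with a moving spectral parameter were used for first-order bounds on sample covariance matrices in \cite{SV,CT}.

\begin{proposition}\label{prop:local}
Let $y_1,\dots,y_\ell$ be independent light vectors, $H_j=A+\sum_{i\le j}y_iy_i'$ and $G_j=(H_j-z_j)^{-1}$. Let $\mathcal U$ consist of the coordinate vectors and one further deterministic real unit vector $u_0$. W.o.p., uniformly in $V$ and $u_0$, we have for all $j\le\ell$ and $u,v\in\mathcal U$
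\begin{align}
|u'(G_j-M)v|&\le n^{-\delta},\label{B1}\\
\frac1n\sum_t|(G_j-M)_{tt}|^2&\le n^{-1/2+\delta},\label{B2}\\
|\Im u'(G_j-M)u|&\le\rho,\label{B3}\\
|\av{G_j}-m|&\le n^\vep\Lambda_j.\label{B4}
\end{align}
\end{proposition}

\begin{proof}
We have $G_0=M$. Let $j_*$ be the first index at which one of the bounds fails, with $j_*=\infty$ if there is none. We show that w.o.p.\ all four bounds hold for every $j\le\min(j_*,\ell)$, which forces $j_*=\infty$.

We split the stopped process into its drift and a martingale. The Burkholder--Rosenthal inequality in a Hilbert space \cite[Theorem 4.1]{Pin} states that martingale differences $d_j$ satisfy
\[
\E\Big|\sum_jd_j\Big|^q\le C_q\Big(\E\Big(\sum_j\E_j|d_j|^2\Big)^{q/2}+\sum_j\E|d_j|^q\Big),\qquad q\ge2,
\]
where $\E_j$ is the expectation given the past. Suppose there are $O(n)$ differences, each bounded by a fixed power of $n$, and let $b\ge n^{-C}$ be deterministic. Taking $q$ large gives
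\begin{equation}\label{eq:mart}
\sum_j\E_j|d_j|^2\prec b^2\ \text{ and }\ \max_j|d_j|\prec b\qquad\Longrightarrow\qquad\sum_jd_j\prec b.
\end{equation}

\smallskip\noindent\emph{Step 1: bounds for one step.}
Condition on $y_1,\dots,y_j$, with $j<\min(j_*,\ell)$. Write $y=y_{j+1}$, $\omega=\omega_j$, $\Lambda=\Lambda_j$ and $G=(H_j-z_{j+1})^{-1}$. Then $\|G\|+\|G_j\|\lesssim n\Lambda$. For $u\in\mathcal U$, \eqref{B3} and \eqref{eq:M} give $|G_ju|^2=\Im(u'G_ju)/\eta_j\lesssim n\omega$. The identity $G=G_j+hGG_j$ then gives $|Gu|^2\lesssim n\omega$ and $|u'(G-G_j)v|\lesssim\omega$ for $u,v\in\mathcal U$. Using \eqref{eq:adm}, \eqref{eq:M}, \eqref{eq:scales}--\eqref{B4} and the positivity of $\Im G$, we obtain
\begin{gather*}
|u'Gv|\lesssim1,\qquad|u'(\Im G)v|\lesssim\rho,\qquad\|G\|_F^2\lesssim n^2\omega,\\
|\av G-m|\lesssim n^\vep\Lambda\lesssim\sqrt\omega,\qquad\frac1n\sum_t|G_{tt}-\av G|^2\le\frac1n\sum_t|G_{tt}+1/z_0|^2\lesssim n^{-1/2+\delta}.
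\end{gather*}
Define
\[
Q=y'Gy,\quad\zeta=\frac1{1+Q}-\frac1{1+m},\quad\xi_u=u'Gy,\quad Z=\frac{y'G^2y}n,\quad Z_0=\frac{\av{G^2}}n .
\]
Since $(1+Q)^{-1}=1-y'G_{j+1}y$, all these variables are bounded by a power of $n$. Bounds that hold w.o.p.\ may therefore be used inside $\E_j$.

Apply \eqref{eq:conc} to $G$, $\Im G$, $Gu$ and $(\Im G)u$. This gives
\begin{equation}\label{eq:hp}
|Q-m|+|\xi_u|\prec n^{-\delta},\qquad|\Im(Q-m)|+|\Im\xi_u|\prec n^{-\delta}\rho+\sqrt\omega\lesssim\rho n^{-\vep}.
\end{equation}
In particular, w.o.p.\ $|1+Q|\asymp1$, $\Im Q\lesssim\rho$, and
\begin{equation}\label{eq:hp2}
|Z|\le\frac{|Gy|^2}n=\frac{\Im Q}{n\eta_{j+1}}\lesssim\omega,\qquad|\Im\zeta|\lesssim|\Im(Q-m)|+\rho|Q-m|\prec\rho n^{-\vep}.
\end{equation}
Next use \eqref{eq:iso}, and apply \eqref{eq:var} with \eqref{eq:four} to $G$, $(Gu)(Gu)'$ and $G^2/n$. As $\beta n^{-1/2+\delta}=1/n\lesssim\omega\lesssim\beta$ and $\beta\omega\lesssim\Lambda^2$, we get
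\begin{equation}\label{eq:L2}
\begin{gathered}
\E_j|\zeta|^2+\E_j|Q-m|^2+\E_j|\xi_u|^2\lesssim\omega,\qquad\E_j|\xi_u|^4\lesssim\omega^2+\beta\omega\lesssim\beta\omega,\\
\E_j|Z-Z_0|^2\lesssim\Lambda^2\omega+\beta\omega^2\lesssim\Lambda^2\omega.
\end{gathered}
\end{equation}
The resolvent identity and the Sherman--Morrison formula yield
\[
G_{j+1}-G_j=hG^2-\frac{Gyy'G}{1+Q}-h^2GG_jG.
\]
Tested on $u,v\in\mathcal U$, the last term is $O(\omega\Lambda)$. By \eqref{eq:iso}, $\E_j[\xi_u\xi_v]=u'G^2v/n+O(\kappa^2\omega)$, and $\kappa^2\le\Lambda$. The choice of $h$ cancels the leading terms:
\begin{equation}\label{eq:drift}
\E_j[u'(G_{j+1}-G_j)v]=-\E_j[\zeta\xi_u\xi_v]+O(\omega\Lambda).
\end{equation}
The corresponding martingale difference is the centered version of $-\xi_u\xi_v/(1+Q)$.

\smallskip\noindent\emph{Step 2: proof of \eqref{B1} and \eqref{B2}.}
By \eqref{eq:L2} and the Cauchy--Schwarz inequality, the drift \eqref{eq:drift} is $O(\sqrt\beta\,\omega)$, and the conditional variance is $O(\beta\omega)$. By \eqref{eq:hp} the martingale difference is $\prec n^{-2\delta}$. Hence \eqref{eq:scales} and \eqref{eq:mart} give $u'(G_j-M)v\prec n^{-2\delta}$ up to time $\min(j_*,\ell)$.

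Now regard the diagonal of $G_j-M$ as one vector, with squared norm $n^{-1}\sum_t|\cdot|^2$. The same bounds hold for its drift and conditional variance. Moreover, w.o.p.\ $n^{-1}\sum_t|(Gy)_t|^4\le|Gy|^2/n\lesssim\beta$, so its martingale differences are $\prec\sqrt\beta$. The left-hand side of \eqref{B2} is therefore $\prec\beta$.

\smallskip\noindent\emph{Step 3: proof of \eqref{B3}.}
We have $|\Im(\zeta\xi_u^2)|\le|\Im\zeta||\xi_u|^2+2|\zeta||\xi_u||\Im\xi_u|$. By \eqref{eq:hp}--\eqref{eq:L2}, the imaginary part of \eqref{eq:drift} for $u=v$ is $\prec\rho n^{-\vep}\omega$. Also, w.o.p.,
\[
\Big|\Im\frac{\xi_u^2}{1+Q}\Big|\lesssim|\xi_u||\Im\xi_u|+\rho|\xi_u|^2\prec\rho n^{-\vep}|\xi_u|.
\]
So the imaginary part of the martingale difference is $\prec\rho n^{-\vep}$ and has conditional variance $\prec\rho^2n^{-2\vep}\omega$. It follows that the left-hand side of \eqref{B3} is $\prec\rho n^{-\vep}$.

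\smallskip\noindent\emph{Step 4: proof of \eqref{B4}.}
Let $e_j=\av{G_j}-m$. Averaging \eqref{eq:drift} over the coordinate vectors and using \eqref{eq:L2}, we find
\[
\E_j[e_{j+1}-e_j]=-\E_j[\zeta Z]+O(\omega\Lambda)=-Z_0\,\E_j[\zeta]+O(\omega\Lambda).
\]
W.o.p.\ $\zeta=-(Q-m)/(1+m)^2+O(|Q-m|^2)$, and $\E_j[Q]=\av G+O(\kappa^2)$ by Lemma~\ref{lem:mom}. Thus $\E_j[\zeta]=-e_j/(1+m)^2+O(\Lambda)$. Further, $|Z_0|\le\Im\av G/(n\eta_{j+1})$ and $\Im\av G=(1+O(n^{-2\vep}))\Im m$. Hence
\[
|\E_j[e_{j+1}-e_j]|\le\alpha_j|e_j|+C\omega_j\Lambda_j,\qquad\alpha_j:=(1+Cn^{-2\vep})\,\omega_j.
\]
The martingale difference is the centered version of $-(Z-Z_0)/(1+Q)-Z_0\zeta$. It is $\prec\omega_j\lesssim\Lambda_j$, with conditional variance $O(\Lambda_j^2\omega_j)$. As $\Lambda_j$ increases, \eqref{eq:mart} shows that w.o.p.
\[
|e_q|\le\sum_{j<q}\alpha_j|e_j|+n^{\vep/2}\Lambda_q\qquad\text{for all }q\le\min(j_*,\ell).
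\]
By \eqref{eq:scales},
\[
\prod_{j<i<q}(1+\alpha_i)\lesssim\exp\Big(\sum_{j<i<q}\omega_i\Big)\le\prod_{j<i<q}(1-\omega_i)^{-1}\le\frac{\Lambda_q}{\Lambda_j}.
\]
The discrete Gronwall lemma now gives $|e_q|\lesssim n^{\vep/2}\Lambda_q(1+\sum_j\alpha_j)\lesssim n^{\vep/2}\Lambda_q\log n$.

Each of the four bounds has been improved by a power of $n$. Hence $j_*=\infty$ w.o.p.
\end{proof}

\subsection{Smoothing}
Fix a real sequence $E=E_\pm+O(n^{-2/3})$, and put
\[
\eta=n^{-2/3-5\vep},\qquad w_a=E+\ii a\eta,\qquad a=1,2.
\]
In the setting of Proposition~\ref{prop:local}, let $G^{(a)}=(H_\ell-w_a)^{-1}$. By \eqref{eq:end}, $|w_a-z_\ell|\lesssim\rho^2=n^{7\vep}\eta$. By \eqref{B3}, $|G_\ell u|^2\lesssim1/\rho$ for $u\in\mathcal U$. The resolvent identity gives $|G^{(a)}u|\lesssim n^{7\vep}\rho^{-1/2}$, and then $|u'(G^{(a)}-G_\ell)v|\lesssim n^{7\vep}\rho$. So, w.o.p., for $u,v\in\mathcal U$,
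\begin{equation}\label{eq:good}
\begin{gathered}
|G^{(a)}u|^2\le n\sigma^2,\qquad0<\Im u'G^{(a)}u\le\sigma,\\
|u'(G^{(a)}-M)v|\le2n^{-\delta},\qquad\frac1n\sum_t|G^{(a)}_{tt}+1/z_0|^2\le\kappa.
\end{gathered}
\end{equation}
Consider the function
\[
\varphi(x)=\frac12+\frac{2\arctan x-\arctan(x/2)}\pi,\qquad\frac{d\varphi}{dx}=\frac6{\pi(1+x^2)(4+x^2)}.
\]
It is a distribution function with $\varphi(-x)=1-\varphi(x)$, and $\varphi(-x)\lesssim x^{-3}$ for $x>0$. Let $H$ be a sum of $p$ matrices $yy'$, with $p$ largest eigenvalues $\lambda_1\ge\dots\ge\lambda_p$. Put $\lambda^+=\lambda_1$, $\lambda^-=\lambda_p$, and
\[
\mathcal N(H)=\sum_{i=1}^p\varphi\Big(\pm\frac{\lambda_i-E}\eta\Big)=b_n\pm\tr\varphi\Big(\frac{H-E}\eta\Big),
\]
where $b_n$ is deterministic. If $\pm(\lambda^\pm-E)\ge0$, then $\mathcal N(H)\ge1/2$. If $\pm(\lambda^\pm-E)\le-cn^{-2/3}$ for a fixed $c>0$, and $\Im\av{(H-w_1)^{-1}}\le\sigma$, then
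\[
\mathcal N(H)\lesssim n^{-5\vep}\sum_{i=1}^p\frac{\eta^2}{|\lambda_i-w_1|^2}\le n^{-5\vep}\,n\eta\sigma=n^{-\vep}.
\]
Fix a smooth $f:\mathbb R\to[0,1]$ with $f=1$ on $(-\infty,1/4]$ and $f=0$ on $[1/2,\infty)$. We obtain
\begin{equation}\label{eq:sandwich}
\P\big(\pm(\lambda^\pm-E)\le-cn^{-2/3}\big)-o(1)\le\E[f(\mathcal N(H))]\le\P\big(\pm(\lambda^\pm-E)\le0\big)
\end{equation}
in two cases. The first is $H=\Y'\Y$, where we condition on the heavy rows and use Lemma~\ref{lem:adm} and \eqref{eq:good}. The second is that $H$ is built from $p$ independent light vectors, where we use \eqref{eq:good} with $r=0$.

\subsection{Replacing the rows}\label{sec:swap}
We replace one row at a time, as in \cite{BPZ,PY}. Now let $y_1,\dots,y_p$ be the rows of $\Y$. Let $g_1,\dots,g_p$ be independent light vectors from the normal law, independent of $\Y$. Put
\[
f_j=f\Big(\mathcal N\Big(\sum_{i\le j}y_iy_i'+\sum_{i>j}g_ig_i'\Big)\Big),\qquad0\le j\le p.
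\]
Let $\Omega_j$ be the event that the heavy rows among $y_1,\dots,y_j$ form an admissible matrix. These events decrease, $\P(\Omega_0)=1$, and $\P(\Omega_p)\to1$ by Lemma~\ref{lem:adm}. We claim that, uniformly in $j$,
\begin{equation}\label{eq:swap}
\big|\E[f_j\1_{\Omega_j}]-\E[f_{j-1}\1_{\Omega_{j-1}}]\big|\lesssim\kappa^{3/2}\sigma+\P(\Omega_{j-1}\setminus\Omega_j).
\end{equation}

Let $H=\sum_{i<j}y_iy_i'+\sum_{i>j}g_ig_i'$ and $G^{(a)}=(H-w_a)^{-1}$. Build $A$ and $M$ from the heavy rows among $y_1,\dots,y_{j-1}$. Given these rows and their indices, the other vectors in $H$ are independent light vectors. Let $\mathcal G\subset\Omega_{j-1}$ be the event that $\Omega_{j-1}$ occurs and \eqref{eq:good} holds for all coordinate vectors. It is independent of $(y_j,g_j)$, and $\P(\Omega_{j-1}\setminus\mathcal G)=O(n^{-L})$ for every $L$.

For a unit vector $y$ put
\[
Q_a=y'G^{(a)}y,\qquad J_a=\Im Q_a,\qquad U_a=\Re(Q_a-\av{G^{(a)}}),
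\]
and write $J=(J_1,J_2)$, $U=(U_1,U_2)$. With arguments in $(-\pi,0)$,
\[
\varphi\Big(\frac{\lambda-E}\eta\Big)=1+\frac{2\arg(\lambda-w_1)-\arg(\lambda-w_2)}\pi .
\]
The identity $\det(H+tyy'-w_a)=(1+tQ_a)\det(H-w_a)$ and continuity in $t\in[0,1]$ therefore give
\[
\tr\varphi\Big(\frac{H+yy'-E}\eta\Big)-\tr\varphi\Big(\frac{H-E}\eta\Big)=\frac{2\arg(1+Q_1)-\arg(1+Q_2)}\pi,
\]
now with arguments in $(0,\pi)$.

On $\mathcal G$ we have $1+\Re\av{G^{(a)}}=\pm\sqrt\gamma/(1\pm\sqrt\gamma)+o(1)$. Hence, in the region $|J_a|,|U_a|\le\sqrt\gamma/4$, we can write $f(\mathcal N(H+yy'))=\Phi(J,U)$ for a smooth function $\Phi$ that depends on $H$ but has uniformly bounded derivatives. At $J=0$ both arguments equal $0$ (upper edge) or $\pi$ (lower edge). So $\Phi(0,U)$ does not depend on $U$, and $\Phi=\Phi(0,0)+J_1\Phi_1+J_2\Phi_2$ with smooth $\Phi_1,\Phi_2$. Expanding these to second order gives
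\begin{equation}\label{eq:taylor}
f(\mathcal N(H+yy'))=P(y)+O\big(|J|(|J|+|U|)^3\big).
\end{equation}
Here $P(y)$ is a polynomial of degree at most three in $(J,U)$. Its coefficients are bounded and depend only on $H$, and each non-constant monomial contains $J_1$ or $J_2$.

We check where \eqref{eq:taylor} applies. Let $y$ be $y_j$ or $g_j$. As $y$ is independent of the other rows, we may condition on it and take $u_0=y$ in \eqref{eq:good}. Together with \eqref{eq:M}, this shows that w.o.p.\ on $\mathcal G$
\[
0<J_a\le\sigma,\qquad|U_a|\le C\,y'Ay+o(1).
\]
In particular $|P(y)|\lesssim1$ w.o.p.\ on $\mathcal G$. If $y=g_j$, or if $y=y_j$ is light, then $y'Ay=o(1)$ w.o.p.\ by \eqref{eq:conc}. If $y_j$ is heavy and $\Omega_j$ occurs, then $y_j'Ay_j$ is the squared length of a column of $K-I$, where $K$ is formed from the heavy rows among the first $j$. It is thus at most $c_0^2$. Choose $c_0$ with $Cc_0^2<\sqrt\gamma/4$. Then \eqref{eq:taylor} applies w.o.p.\ to $g_j$ on $\mathcal G$, and to $y_j$ on $\mathcal G\cap\Omega_j$.

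On $\mathcal G$ the matrices $G^{(a)}$ satisfy the hypotheses of Lemma~\ref{lem:match}. So the expected remainder in \eqref{eq:taylor} is $O(\sigma^4+\kappa^{3/2}\sigma)=O(\kappa^{3/2}\sigma)$. Exceptional events are negligible because $P$ is bounded by a power of $n$. We obtain
\begin{align*}
\E[f_{j-1}\1_{\Omega_{j-1}}]&=\E[P(g_j)\1_{\mathcal G}]+O(\kappa^{3/2}\sigma),\\
\E[f_j\1_{\Omega_j}]&=\E[P(y_j)\1_{\mathcal G}]+O\big(\kappa^{3/2}\sigma+\P(\Omega_{j-1}\setminus\Omega_j)\big).
\end{align*}
By Lemma~\ref{lem:match}, applied conditionally on the other rows, the two expectations on the right differ by $O(\kappa^{3/2}\sigma)$. This proves \eqref{eq:swap}.

Since $\kappa^{3/2}\sigma\le n^{-1.03}$, summing over $j$ gives
\[
|\E[f_p]-\E[f_0]|\lesssim n^{-0.03}+\P(\Omega_p^c)\to0.
\]
The law of $(g_1,\dots,g_p)$ is within $o(1)$ in total variation of that of $p$ normalized Gaussian rows, for which \eqref{eq:TW1} and \eqref{eq:TWp} hold \cite{BPZ,PY}. Apply \eqref{eq:sandwich} to both models, at $E$ and at $E\pm cn^{-2/3}$, and let $c\downarrow0$. As the Tracy--Widom distribution function is continuous, (4) and (5) follow. \qed

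\appendix
\section{Estimates for one self-normalized row}

We keep the assumptions and parameters of Section~\ref{sec:pftw}: $\E[X]=0$, $\E[X^2]=1$ and \cT2. Here $y=(Y_1,\dots,Y_n)'$ is a row of $\Y$ or a light vector. Off an exponentially unlikely event, $y=x/|x|$, where $x$ has iid coordinates with
\[
|\E[x_1]|\lesssim\kappa/n,\qquad\E[x_1^2]\lesssim1/n,\qquad\E[|x_1|^{3-2\delta}]\lesssim\kappa/n.
\]
Since $|x|^2\ge1/2$ w.o.p., we have $\E[Y_1^4]\lesssim\E[\min(x_1^4,1)]+n^{-2}$. Integrating $\Fb(u)\lesssim u^{-3}$ gives
\begin{equation}\label{eq:four}
n\E[Y_1^4]\lesssim n^{-1/2}\ \text{ for a row of }\Y,\qquad n\E[Y_1^4]\lesssim\tau/n=\beta\ \text{ for a light vector.}
\end{equation}

\begin{lemma}\label{lem:mom}
For fixed positive integers $a_1,\dots,a_v$,
\[
|\E[Y_1^{a_1}\cdots Y_v^{a_v}]|\lesssim n^{-v}\kappa^{\#\{i:\,a_i\ne2\}},\qquad\E[Y_1^2\cdots Y_v^2]=n^{-v}(1+O(\kappa)).
\]
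\end{lemma}

\begin{proof}
We use the integral representation of Gin\'e, G\"otze and Mason \cite{GGM}. Let $a=\sum_ia_i$ and $\phi(\lambda)=\E[e^{-\lambda x_1^2}]$, so that $\phi(\lambda)\le\exp(-c\min(\lambda/n,1))$. Then
\[
\E\Big[\1_{\{x\ne0\}}\prod_iY_i^{a_i}\Big]=\frac1{\Gamma(a/2)}\int_0^\infty\phi(\lambda)^{n-v}\prod_{i=1}^v\E\big[(\sqrt\lambda\,x_1)^{a_i}e^{-\lambda x_1^2}\big]\frac{d\lambda}\lambda.
\]
The range $\lambda>n$ contributes at most $C\,\E[e^{-n|x|^2/2}]\lesssim e^{-cn}$.

For $u\ge0$ we have $u(1-e^{-u^2})\le u^{3-2\delta}$, and $u^be^{-u^2}\lesssim u^{3-2\delta}$ for fixed $b\ge3$. So the $i$th factor of the product is $O((\lambda^{1/2}+\lambda^{3/2})\kappa/n)$ if $a_i\ne2$, and $O(\lambda/n)$ if $a_i=2$. For $\lambda\le n$ we have $\phi(\lambda)^{n-v}\le e^{-c\lambda/2}$, and the first bound follows.

For the second, take expectations in $1=(\sum_tY_t^2)^v$. By the first bound, the terms with a repeated index contribute $O(\kappa)$.
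\end{proof}

By exchangeability $\E[Y_1^2]=1/n$. So Lemma~\ref{lem:mom} gives
\begin{equation}\label{eq:iso}
\|\E[yy']-I/n\|\lesssim\kappa^2/n.
\end{equation}
For a complex symmetric matrix $N$ we use $|y|=1$ to write $y'Ny=\av N+\mathcal D(N)+\mathcal O(N)$, with the \emph{diagonal} and \emph{off-diagonal pieces}
\[
\mathcal D(N)=\sum_t(N_{tt}-\av N)Y_t^2,\qquad\mathcal O(N)=\sum_{s\ne t}N_{st}Y_sY_t.
\]
The coefficients of $\mathcal D(N)$ sum to zero. Hence
\begin{equation}\label{eq:diag}
\E[\mathcal D(N)]=0,\qquad\E|\mathcal D(N)|^2=\big(\E[Y_1^4]-\E[Y_1^2Y_2^2]\big)\sum_t|N_{tt}-\av N|^2.
\end{equation}
To compute the expectation of a product of pieces, we group its terms by the pattern of coincidences among the indices. A pattern is a multigraph with a loop for each diagonal piece and an edge between distinct vertices for each off-diagonal piece. By Lemma~\ref{lem:mom}, a pattern contributes at most
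\begin{equation}\label{eq:pattern}
C\kappa^{\#\{\text{vertices of degree}\,\ne2\}}\times\operatorname{Av}\prod|\text{coefficients}|,
\end{equation}
where $\operatorname{Av}$ is the average over all labelings of the vertices by $1,\dots,n$.

\begin{lemma}
Let $N$ be a deterministic complex symmetric matrix and $w\in\mathbb C^n$ a deterministic vector. Then
\begin{equation}\label{eq:var}
\E|y'Ny-\av N|^2\lesssim n^{-2}\|N\|_F^2+\E[Y_1^4]\sum_t|N_{tt}-\av N|^2.
\end{equation}
If $y$ is a light vector, then
\begin{equation}\label{eq:conc}
w'y\prec n^{-\delta}\|w\|_{\max}+\frac{|w|}{\sqrt n},\qquad y'Ny-\av N\prec n^{-\delta}\|N\|_{\max}+\frac{\|N\|_F}n.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:pattern} and the Cauchy--Schwarz inequality, $\E|\mathcal O(N)|^2\lesssim n^{-2}\|N\|_F^2$. Together with \eqref{eq:diag} this gives \eqref{eq:var}.

By \cite[Lemma 3.8]{EKYY}, a vector $\tilde x$ with iid centered coordinates satisfying $\E|\tilde x_1|^q\le C^qn^{-1-\delta(q-2)}$ for all $q\ge2$ obeys the two bounds in \eqref{eq:conc}, with left-hand sides $w'\tilde x$ and $\tilde x'N\tilde x-\E[\tilde x_1^2]\tr N$. By \eqref{eq:small} this applies to $\tilde x=x-\E[x]$. Restoring the mean changes the linear form by $O(\kappa|w|/\sqrt n)$. By the linear bound for the vector $N\E[x]$, it changes the quadratic form by a term $\prec\kappa\|N\|_{\max}$. Replacing $\E[\tilde x_1^2]$ by $1/n$ costs $O(\kappa\|N\|_{\max})$. So \eqref{eq:conc} holds for $x$. In particular $|x|^2-1\prec n^{-\delta}$, and division by $|x|$ preserves both bounds.
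\end{proof}

\begin{lemma}\label{lem:match}
Let $G^{(1)},G^{(2)}$ be deterministic complex symmetric matrices with
\[
\|G^{(a)}\|_{\max}\lesssim1,\quad\|G^{(a)}\|_F\le n\sigma,\quad0\le\Im G^{(a)}_{tt}\le\sigma,\quad\frac1n\sum_t|G^{(a)}_{tt}-\av{G^{(a)}}|^2\le\kappa.
\]
Put $J_a=\Im y'G^{(a)}y$ and $U_a=\Re(y'G^{(a)}y-\av{G^{(a)}})$. Then $\E|U_a|^3\lesssim\kappa^{3/2}$. Moreover, consider a monomial of degree at most three in $J_1,J_2,U_1,U_2$ that contains $J_1$ or $J_2$. Up to an error $O(\kappa^{3/2}\sigma)$, its expectation is the same for a row of $\Y$ and for a light vector.
\end{lemma}

\begin{proof}
Note that $\kappa\le\sigma\le\sqrt\kappa$, and write $\|\cdot\|_q$ for the $L^q$ norm. Each $U_a$ is the sum of a diagonal and an off-diagonal piece. Each $J_a$ has in addition a constant piece of size at most $\sigma$. By \eqref{eq:diag}, every diagonal piece satisfies $|\mathcal D|\lesssim1$ and $\|\mathcal D\|_2\lesssim\kappa$. The diagonal piece of $J_a$ satisfies $|\mathcal D|\le\sigma$ and $\|\mathcal D\|_2\lesssim\sqrt\kappa\,\sigma$.

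Consider first a product of $q\in\{2,3,4\}$ off-diagonal pieces. The Cauchy--Schwarz inequality on two edges shows that the average in \eqref{eq:pattern} is $O(\sigma^2)$. So the patterns with a vertex of degree other than $2$ contribute $O(\kappa\sigma^2)$. The remaining patterns are unions of cycles of length at least two. For them the average is $O(\sigma^q)$, because the trace of a product of two or more matrices is bounded by the product of their Frobenius norms. Their moment factor is $n^{-q}(1+O(\kappa))$ by Lemma~\ref{lem:mom}. Thus, up to $O(\kappa\sigma^2)$, the expectation of the product is a number of size $O(\sigma^q)$ that depends only on the matrices. In particular
\[
\|\mathcal O\|_2\lesssim\sigma,\qquad\|\mathcal O\|_4^2\lesssim\sqrt\kappa\,\sigma,\qquad\E|U_a|^3\lesssim\|\mathcal D\|_2^2+\|\mathcal O\|_2\|\mathcal O\|_4^2\lesssim\kappa^{3/2}.
\]

Now expand the monomial into products of at most three pieces. Each product falls under one of the following cases.
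\begin{itemize}
\item \emph{At least two off-diagonal pieces and no diagonal piece.} This was just treated.
\item \emph{Two off-diagonal pieces and one diagonal piece.} By H\"older's inequality the expectation is $O(\kappa\cdot\sqrt\kappa\,\sigma)$.
\item \emph{Exactly one off-diagonal piece.} Every pattern has two vertices of odd degree, and the average in \eqref{eq:pattern} is $O(\sigma)$. The expectation is $O(\kappa^2\sigma)$.
\item \emph{No off-diagonal piece and at most one diagonal piece.} The product is constant or has mean zero.
\item \emph{No off-diagonal piece and at least two diagonal pieces.} One piece comes from some $J_a$. If it is the constant, the expectation is $O(\sigma\kappa^2)$. If it is diagonal, the expectation is $O(\sqrt\kappa\,\sigma\cdot\kappa)$.
\end{itemize}
All errors are $O(\kappa^{3/2}\sigma)$.
\end{proof}

\end{document}
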